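\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\OPT}{\mathsf{OPT}_B}
\DeclareMathOperator{\epi}{epi}

\title{Learning Optimal Contracts:\\A Short Proof via the Agent's Utility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit \emph{principal-agent problems} in which the principal must learn a good contract from observed outcomes, without ever seeing the agent's actions. \citet{BCMG24} proved that, with $n$ actions and $m$ outcomes, the best contract with payments at most $B$ can be learned up to error $\rho$ in $\widetilde{\cO}(m^n\cdot\mathrm{poly}(m,n,B)/\rho^4)$ rounds. We give a short and elementary proof of this result, with a smaller polynomial factor. In place of the agent's best-response regions, our algorithm learns one convex function, the \emph{agent's optimal utility}, and reads a contract off its finite differences. This removes the need to cluster actions and to search for the boundaries between regions. The $\widetilde{\cO}(T^{4/5})$ regret bound for the online problem follows as well.
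\end{abstract}

\section{Introduction}

In a \emph{hidden-action principal-agent problem}, an agent privately chooses one of $n$ costly actions, and the action produces one of $m$ outcomes at random. The principal is rewarded according to the outcome, and influences the agent through a \emph{contract}, which attaches a payment to each outcome. A principal who knows nothing about the actions can try out contracts over several rounds and watch the outcomes. The question is how many rounds it takes to find a nearly optimal contract.

This line of research goes back to \citet{HSV16}. \citet{Zhu23} treated general instances, with bounds exponential in $m$, and asked whether small action spaces allow better ones. \citet[Theorem~2]{BCMG24} answered this question. With probability $1-\delta$, they learn a contract within $\rho$ of the best one in $[0,B]^m$ using
\begin{equation}\label{eq:target}
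\widetilde{\cO}\big(m^n\cdot\mathcal{I}\cdot\rho^{-4}\log(1/\delta)\big)
\end{equation}
rounds, where $\mathcal{I}$ is polynomial in $m$, $n$, and $B$. Their proof gives $\mathcal{I}=B^2m^4n^8$. It is the only proof we know of, and it takes fourteen lemmas.

\paragraph{Original contributions}
We prove the guarantee~\eqref{eq:target} in the same model and with no further assumption, by means of a different algorithm. Our bound is $\cO(m^{n+2}B^2\rho^{-4}(n\log m+\log(1/\delta)))$, and the algorithm is not given $n$. Let $U(p)$ be the agent's optimal utility under contract $p$. It is a maximum of $n$ affine functions, and the proof consists of three observations about it.
\begin{enumerate}
\item The outcome distribution at $p$ is a slope of $U$ at $p$, and $U(0)=0$. Adding up slopes from $0$ to $p$ gives the value $U(p)$, so the principal can estimate a tangent plane of $U$ at any contract.
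\item If a maximum of such planes is far below $U$ somewhere, then it is so at one of its vertices, and the tangent plane there comes from a new action. This can happen fewer than $n$ times.
\item The principal's utility at $p$ is a slope of $U$ in the direction of the reward vector. Hence a uniform approximation of $U$ is enough to choose a contract.
\end{enumerate}
The complete proofs take about a page and a half (Appendix~\ref{app:proofs}). They use only Hoeffding's inequality and textbook facts on vertices of polyhedra.

\paragraph{Relation to the original proof}
The \texttt{Discover-and-Cover} algorithm of \citet{BCMG24} learns which action is played where. This is delicate, because actions with similar outcome distributions cannot be told apart. The algorithm therefore merges them into meta-actions, whose diameters must be controlled. It then locates boundaries by binary search, propagates cost estimates across them, and keeps an inner and an outer polytope for each region. None of these steps appears here. Our algorithm never decides whether two contracts induce the same action, since an error of $\epsilon$ in each affine function moves their maximum by at most $\epsilon$, however similar the functions are.

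We keep from that paper the exploration of a simplex containing $[0,B]^m$, the plan of testing vertices and restarting after each discovery, and the final shift of the contract towards the rewards, which is due to \citet{DRT21}. Our first observation is a discrete envelope formula \citep{MS02}, and the second is a noisy form of the linear support algorithm of \citet{Cheng88}. Our contribution is to notice that these tools, applied to $U$, suffice for the theorem. Appendix~\ref{app:related} gives further credits.

\section{Preliminaries on principal-agent problems}

There are a set $\cA$ of $n$ actions and a set $\Omega$ of $m\ge2$ outcomes.\footnote{With a single outcome, the zero contract is optimal and there is nothing to learn.} Action $a$ has a cost $c_a\in[0,1]$ and an outcome distribution $F_a$, viewed as a vector in $\mathbb{R}^m$. As in \citet{BCMG24}, some action has cost zero. The principal's rewards form a vector $r\in[0,1]^m$, and a contract is a vector $p\in\mathbb{R}^m_+$. The agent's utility from action $a$ and the agent's \emph{optimal utility} are
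\[
U_a(p):=F_a\cdot p-c_a\qquad\text{and}\qquad U(p):=\max_{a\in\cA}U_a(p).
\]
The zero-cost action gives $U(0)=0$.

Under contract $p$, the agent plays an action $a^\star(p)$ that maximizes $U_a(p)$, with ties resolved in the principal's favor. We write $F(p):=F_{a^\star(p)}$. The principal's utility is $u(p):=F(p)\cdot(r-p)$, which is at most $1$.

For all contracts $p$ and $x$, the definitions give
\begin{equation}\label{eq:tangent}
U_{a^\star(p)}(x)=U(p)+F(p)\cdot(x-p).
\end{equation}
We call this affine function of $x$ the \emph{tangent} at $p$. It is at most $U(x)$. Using this fact once more with $p$ and $x$ exchanged, we obtain
\begin{equation}\label{eq:slopes}
F(p)\cdot(x-p)\;\le\;U(x)-U(p)\;\le\;F(x)\cdot(x-p).
\end{equation}

\section{Learning optimal bounded contracts}

In each round, the principal posts a contract $p\in\mathbb{R}^m_+$ and sees a fresh sample $\omega\sim F(p)$. The principal knows $\Omega$ and $r$, and receives no other information. The goal is the one set by \citet{BCMG24}.

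\begin{definition}[Learning problem]\label{def:problem}
Given $B\ge1$ and $\rho,\delta\in(0,1)$, let $\OPT:=\max_{p\in[0,B]^m}u(p)$. The principal must output a contract $p\in[0,B]^m$ that satisfies $u(p)\ge\OPT-\rho$ with probability at least $1-\delta$.
\end{definition}

While learning, our algorithm posts contracts from the same set as \texttt{Discover-and-Cover}, namely the simplex
\[
\cP:=\{p\in\mathbb{R}^m_+ : \|p\|_1\le mB\}\supseteq[0,B]^m .
\]
It has $m+1$ vertices and is defined by $m+1$ inequalities.

\section{The \texttt{Fit-and-Pick} algorithm}

Algorithm~\ref{alg:main} first builds an approximation $V$ of $U$, and then computes a contract from $V$ with no further interaction. Section~\ref{sec:oracle} explains how to estimate a tangent, Section~\ref{sec:fit} assembles $V$ from such estimates, and Section~\ref{sec:pick} selects the contract. The main theorem is in Section~\ref{sec:together}.

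\begin{algorithm}[H]
\caption{\texttt{Fit-and-Pick}}\label{alg:main}
\begin{algorithmic}[1]
\Require $\rho,\delta\in(0,1)$, $B\ge1$
\State $\tau\gets\rho/2$, \ $\epsilon\gets\tau^2/8$
\State $V\gets\texttt{Fit-Utility}()$
\State \Return $\texttt{Pick-Contract}(V)$
\end{algorithmic}
\end{algorithm}

\subsection{\texttt{Tangent-Oracle}}\label{sec:oracle}

Algorithm~\ref{alg:oracle} estimates the two terms on the right of~\eqref{eq:tangent}. Samples taken at $p$ estimate the slope $F(p)$. Samples taken along the segment from $0$ to $p$ estimate the increments of $U$ on that segment, which add up to $U(p)$.

\begin{algorithm}[H]
\caption{\texttt{Tangent-Oracle} ($j$-th call)}\label{alg:oracle}
\begin{algorithmic}[1]
\Require $p\in\cP$
\State $q\gets q_j:=\big\lceil 18\,(mB/\epsilon)^2\ln\big(4(m+1)j^2/\delta\big)\big\rceil$
\For{$i=1,\dots,q$}
\State Post $p$ and observe $\omega_i$; then post $(i/q)\,p$ and observe $\omega'_i$
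\EndFor
\State \Return the affine function $\ell(x):=\frac1q\sum_{i=1}^q\big(p_{\omega'_i}+x_{\omega_i}-p_{\omega_i}\big)$
\end{algorithmic}
\end{algorithm}

\begin{definition}[Clean event]
Let $\cE$ be the event that, in every call to Algorithm~\ref{alg:oracle}, the input $p$ and the output $\ell$ satisfy $|\ell(x)-U_{a^\star(p)}(x)|\le\epsilon$ for all $x\in\cP$.
\end{definition}

\begin{lemma}\label{lem:oracle}
The event $\cE$ has probability at least $1-\delta$.
\end{lemma}

This is the only probabilistic step. The error is affine in $x$, so it is enough to bound it at the $m+1$ vertices of $\cP$.

\subsection{\texttt{Fit-Utility}}\label{sec:fit}

Algorithm~\ref{alg:fit} maintains a maximum $V$ of estimated tangents, which we call its \emph{pieces}. It tests $V$ at the vertices of the polyhedron
\[
\epi V:=\{(p,z)\in\cP\times\mathbb{R} : z\ge V(p)\},
\]
and adds a piece whenever a test shows that $V$ is too low.

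\begin{algorithm}[H]
\caption{\texttt{Fit-Utility}}\label{alg:fit}
\begin{algorithmic}[1]
\State $V\gets\texttt{Tangent-Oracle}(0)$
\For{each vertex $(p,z)$ of $\epi V$}\label{line:scan}
\State $\ell\gets\texttt{Tangent-Oracle}(p)$
\If{$\ell(p)>V(p)+2\epsilon$}
\State $V\gets\max\{V,\ell\}$, and restart the scan in Line~\ref{line:scan} with the new $V$
\EndIf
\EndFor
\State \Return $V$
\end{algorithmic}
\end{algorithm}

Under $\cE$, two estimates of the same $U_a$ differ by at most $2\epsilon$. Thus no action contributes two pieces, which bounds the number of scans.

\begin{lemma}\label{lem:calls}
Under the event $\cE$, Algorithm~\ref{alg:fit} stops after at most $N:=\binom{m+n+2}{n}\le5m^n$ calls to Algorithm~\ref{alg:oracle}.
\end{lemma}

Moreover, a scan that adds no piece certifies $V$ on the whole simplex.

\begin{lemma}\label{lem:fit}
Under the event $\cE$, the output of Algorithm~\ref{alg:fit} satisfies $-\epsilon\le U-V\le3\epsilon$ on $\cP$.
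\end{lemma}

\subsection{\texttt{Pick-Contract}}\label{sec:pick}

For $p\in[0,B]^m$, let $p^+:=(1-\tau)p+\tau r$. This contract is also in $[0,B]^m$, because $B\ge1$. Since $p^+-p=\tau(r-p)=\frac{\tau}{1-\tau}(r-p^+)$, inequality~\eqref{eq:slopes} with $x=p^+$ reads
\begin{equation}\label{eq:sandwich}
\tau\,u(p)\;\le\;U(p^+)-U(p)\;\le\;\frac{\tau}{1-\tau}\,u(p^+).
\end{equation}
So the increment in the middle is large when $p$ is a good contract, and $p^+$ is a good contract when the increment is large. Algorithm~\ref{alg:pick} maximizes the estimated increment.\footnote{This takes one linear program for each piece $\ell$ of $V$: maximize $\ell(p^+)-z$ over $(p,z)\in\epi V$ with $p\in[0,B]^m$. The best of these solutions gives $\hat p$.}

\begin{algorithm}[H]
\caption{\texttt{Pick-Contract}}\label{alg:pick}
\begin{algorithmic}[1]
\Require $V$
\State $\hat p\gets$ a maximizer of $V(p^+)-V(p)$ over $p\in[0,B]^m$
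\State \Return $\hat p^{+}$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:pick}
If $-\epsilon\le U-V\le3\epsilon$ on $[0,B]^m$, then $u(\hat p^{+})\ge\OPT-\rho$.
\end{lemma}

\subsection{Putting the lemmas together}\label{sec:together}

The event $\cE$ has probability at least $1-\delta$ by Lemma~\ref{lem:oracle}. On this event, Lemma~\ref{lem:calls} shows that Algorithm~\ref{alg:main} makes at most $N\le5m^n$ oracle calls, each lasting at most $2q_N$ rounds. By Lemmas~\ref{lem:fit} and~\ref{lem:pick}, its output has utility at least $\OPT-\rho$. Finally, $\epsilon=\rho^2/32$ gives $q_N=\cO(m^2B^2\rho^{-4}(n\log m+\log(1/\delta)))$. This proves the main result.

\begin{theorem}\label{thm:main}
Let $\rho,\delta\in(0,1)$ and $B\ge1$. With probability at least $1-\delta$, Algorithm~\ref{alg:main} stops within
\[
\cO\left(m^n\cdot\frac{m^2B^2}{\rho^4}\Big(n\log m+\log\frac1\delta\Big)\right)
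\]
rounds and returns a contract $p\in[0,B]^m$ with $u(p)\ge\max_{p'\in[0,B]^m}u(p')-\rho$.
\end{theorem}

The hidden constant is absolute. In particular, \eqref{eq:target} holds with $\mathcal{I}=B^2m^2n$.

\section{Connection with online learning}

Suppose the interaction lasts $T\ge2$ rounds, in which the principal posts $p^1,\dots,p^T$. The \emph{regret} is $R^T:=T\cdot\OPT-\sum_{t=1}^Tu(p^t)$. Following \citet{BCMG24}, we explore and then commit: run Algorithm~\ref{alg:main} with $\rho=T^{-1/5}$, and post its output in any rounds that remain. This recovers their Theorem~3.

\begin{theorem}\label{thm:regret}
With probability at least $1-\delta$, this strategy has regret
\[
R^T\le\cO\big(m^{n+3}B^3\,(n\log m+\log(1/\delta))\,T^{4/5}\big).
\]
\end{theorem}

\appendix
\section*{Appendix}

Appendix~\ref{app:related} discusses earlier work. Appendix~\ref{app:proofs} proves the four lemmas behind Theorem~\ref{thm:main}, and Appendix~\ref{app:regret} proves Theorem~\ref{thm:regret}.

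\section{Related works}\label{app:related}

\paragraph{Learning contracts}
For unrestricted action spaces, \citet{ASZ26} sharpen the results of \citet{Zhu23} and show that the minimax regret is $\widetilde\Theta(T^{m/(m+1)})$ for fixed $m$. They rely on the monotonicity of $p\mapsto F(p)$, which is the inequality between the outer terms of~\eqref{eq:slopes}. \citet{CCDH24} obtain polynomial sample complexity for any number of actions, under stochastic dominance and diminishing returns. They already use contract queries as a subgradient oracle, for certain functions of one variable, and they also bound a number of iterations by charging each one to a new action. All three papers move contracts towards $r$, as do \citet{DRT21}. Inequality~\eqref{eq:sandwich} expresses that device in terms of $U$.

\paragraph{Learning by testing vertices}
The covering procedure of \citet{BCMG24} builds on algorithms that learn best-response regions in Stackelberg games \citep{LCM09,PSTZ19}. Algorithm~\ref{alg:fit} is closer to the method of \citet{Cheng88}, which computes the value function of a partially observable Markov decision process by checking the vertices of the current approximation. \citet{Roi14} study a version of that method with an approximate solver. Its one-dimensional form goes back to \citet{ES76} and has been used to compute linear contracts \citep{DFG24}.

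\paragraph{Recovering utilities from choices}
That an agent's utility is the integral of its choices is the content of the envelope theorem \citep{MS02}. In mechanism design, such integrals are estimated from rescaled bids in order to compute payments; see \citet{BKS13}. Algorithm~\ref{alg:oracle} does the same with rescaled contracts.

\section{Proofs for the \texttt{Fit-and-Pick} algorithm}\label{app:proofs}

We use two standard facts.
\begin{itemize}
\item[(H)] The average of $q$ independent random variables, each with values in an interval of length $L$, differs from its mean by more than $s$ with probability at most $2e^{-2qs^2/L^2}$ \citep{Hoe63}.
\item[(P)] A polyhedron in $\mathbb{R}^d$ defined by $h$ inequalities has at most $\binom hd$ vertices. If it is nonempty and contains no line, then every affine function that is bounded above on it attains its maximum at a vertex \citep[Chapter~8]{Sch86}.
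\end{itemize}

\subsection{Proof for \texttt{Tangent-Oracle}}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
Condition on the history up to the start of the $j$-th call. Its input $p$ is then fixed, and its $2q$ outcomes are independent.

We first bound the bias. For $i=0,\dots,q$, let $g_i:=F(\frac iqp)\cdot p\in[0,mB]$, and let $G:=\frac1q\sum_{i=1}^qg_i$. By~\eqref{eq:slopes},
\[
\frac{g_{i-1}}{q}\le U\Big(\frac iq\,p\Big)-U\Big(\frac{i-1}q\,p\Big)\le\frac{g_i}{q}\qquad(i=1,\dots,q).
\]
Summing over $i$ and using $U(0)=0$ gives $0\le G-U(p)\le(g_q-g_0)/q\le mB/q\le\epsilon/2$. Since $\mathbb{E}[\ell(x)]=G+F(p)\cdot(x-p)$, identity~\eqref{eq:tangent} shows that $\mathbb{E}[\ell(x)]$ is within $\epsilon/2$ of $U_{a^\star(p)}(x)$.

For fixed $x\in\cP$, the value $\ell(x)$ is an average of $q$ independent terms in $[-mB,2mB]$. By (H) with $s=\epsilon/2$,
\[
\mathbb{P}\big\{|\ell(x)-U_{a^\star(p)}(x)|>\epsilon\big\}\le2\exp\Big(-\frac{q\epsilon^2}{18m^2B^2}\Big)\le\frac{\delta}{2(m+1)j^2}.
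\]
Thus, except with probability $\delta/(2j^2)$, the affine function $\ell-U_{a^\star(p)}$ lies in $[-\epsilon,\epsilon]$ at all $m+1$ vertices of $\cP$, and hence on all of $\cP$. A union bound over the calls finishes the proof, as $\sum_{j\ge1}\delta/(2j^2)<\delta$.
\end{proof}

\subsection{Proofs for \texttt{Fit-Utility}}

\begin{proof}[Proof of Lemma~\ref{lem:calls}]
Label each piece of $V$ with the action $a^\star(p)$, where $p$ is the input of the call that produced it. Suppose that a call at $p$ returns $\ell$, and that $a=a^\star(p)$ already labels a piece $\ell'$. Under $\cE$,
\[
\ell(p)\le U_a(p)+\epsilon\le\ell'(p)+2\epsilon\le V(p)+2\epsilon,
\]
so $\ell$ is not added. Hence the labels are distinct, and $V$ never has more than $n$ pieces.

During the $k$-th scan, $V$ has $k$ pieces, so $\epi V\subseteq\mathbb{R}^{m+1}$ is defined by $m+1+k$ inequalities. By (P), the total number of calls, including the initial one, is at most
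\[
1+\sum_{k=1}^n\binom{m+1+k}{m+1}=\binom{m+n+2}{n}=\prod_{i=1}^n\frac{m+2+i}{i}\le m^n\prod_{i=1}^n\frac{4+i}{2i}\le5m^n .
\]
The first inequality uses $m\ge2$. For the second, the only factors above $1$ are $\frac52$, $\frac32$, and $\frac76$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fit}]
Under $\cE$, each piece is at most $U_a+\epsilon\le U+\epsilon$ on $\cP$ for some action $a$. Hence $V\le U+\epsilon$.

The last scan added no piece. So at every vertex $(p,z)$ of $\epi V$, the function $\ell$ obtained there in that scan satisfies
\[
U(p)=U_{a^\star(p)}(p)\le\ell(p)+\epsilon\le V(p)+3\epsilon\le z+3\epsilon .
\]
Now fix any action $a\in\cA$. Since $\cP$ is compact, $\epi V$ contains no line and the affine function $(p,z)\mapsto U_a(p)-z$ is bounded above on it. By (P), this function attains its maximum at a vertex, where it is at most $U(p)-z\le3\epsilon$. Evaluating it at $(x,V(x))$ gives $U_a(x)-V(x)\le3\epsilon$ for all $x\in\cP$. Taking the maximum over $a$ yields $U-V\le3\epsilon$.
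\end{proof}

\subsection{Proof for \texttt{Pick-Contract}}

\begin{proof}[Proof of Lemma~\ref{lem:pick}]
For every $p\in[0,B]^m$, the increments $U(p^+)-U(p)$ and $V(p^+)-V(p)$ differ by at most $4\epsilon$. As $\hat p$ maximizes the second, it maximizes the first up to an error of $8\epsilon=\tau^2$. Let $p\in[0,B]^m$ attain $\OPT$. Applying~\eqref{eq:sandwich} at $\hat p$ and at $p$,
\[
\frac{\tau}{1-\tau}\,u(\hat p^{+})\;\ge\;U(\hat p^{+})-U(\hat p)\;\ge\;U(p^+)-U(p)-\tau^2\;\ge\;\tau\,(\OPT-\tau).
\]
Since $\OPT\le1$, it follows that $u(\hat p^{+})\ge(1-\tau)(\OPT-\tau)\ge\OPT-2\tau=\OPT-\rho$.
\end{proof}

\section{Proof of the regret bound}\label{app:regret}

\begin{proof}[Proof of Theorem~\ref{thm:regret}]
Assume the conclusion of Theorem~\ref{thm:main}, which holds with probability at least $1-\delta$. With $\rho=T^{-1/5}$, exploration lasts $\cO(m^{n+2}B^2(n\log m+\log(1/\delta))\,T^{4/5})$ rounds. Each of them adds at most $1+mB$ to the regret, because $\OPT\le1$ and $u\ge-mB$ on $\cP$. The remaining rounds add at most $\rho T=T^{4/5}$ in total.
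\end{proof}

\end{document}
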